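\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfH}{\mathsf H}
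\newcommand{\sfR}{\mathsf R}
\newcommand{\tC}{\mathtt C}
\newcommand{\tI}{\mathtt I}
\newcommand{\tT}{\mathtt T}
\newcommand{\tU}{\mathtt U}
\newcommand{\tc}{\mathtt c}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Liu's divisibility over the ordinary eigenvariety]{A simpler proof of Liu's divisibility over the ordinary Rankin--Selberg eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yifeng Liu bounded the characteristic divisor of the Selmer group over the ordinary eigenvariety of $\mathrm U(n)\times\mathrm U(n+1)$ by twice the divisor of the Bessel period. We give a simpler proof, in both the definite and the indefinite case. It uses no Ihara type lemma, no rigidity of bipartite Euler systems and no control theorem for Selmer groups. The bound comes from a short induction over the local ring at a point of codimension one. When the residual representation is self-conjugate we assume a sign condition, which the original argument also needs but does not state.
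\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bertolini and Darmon \cite{BD} discovered that congruences between definite and indefinite automorphic forms bound Selmer groups in anticyclotomic towers. Howard \cite{How} turned their method into the theory of bipartite Euler systems. For $\GL_n\times\GL_{n+1}$ over a CM field, the necessary geometry was developed in \cite{LTXZZ} and carried to anticyclotomic Iwasawa algebras in \cite{LTX}. Liu \cite{Liu} then obtained one divisibility of the main conjecture over the whole ordinary eigenvariety. The purpose of this article is to simplify the proof of that theorem.

The objects involved are recalled in \S\ref{s:pre}. Start from an initial datum $\bV$, definite or indefinite, a weight $\xi$, a residual representation $\gamma$ and a subgroup $J$ of the compact torus $I^0$. To these are attached
\begin{itemize}
\item the module $D$ of $J$-invariant ordinary distributions and its Hecke algebra $E$;
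\item the Rankin--Selberg Galois module $R$, free of rank $n(n+1)$ over $E$, and the dual Selmer group $X=\rH^1_f(F,R^*(1))^*$;
\item the Bessel period $\lambda\in D^{\sfH}$ if $\bV$ is definite, and $\kappa\in\rH^1_f(F,D)^{\sfH}$ if $\bV$ is indefinite.
\end{itemize}
For a module $M$ that is torsion on a normal irreducible open subscheme $\mathscr E'$ of $\operatorname{Spec}E[1/p]$, put $\Char_{\mathscr E'}(M)=\sum_z\len(M_z)\cdot z$, summed over the points of codimension one.

\begin{theorem}[{\cite[Theorem 11.5]{Liu}}]\label{th:main}
Let $n_0$ be the even member of $\{n,n+1\}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\gamma$ satisfies Assumption \ref{as:G};
\item $p>2(n_0+1)$;
\item $\xi$ is interlacing and Fontaine--Laffaille regular;
\item $\xi^{n_0}$ is Fontaine--Laffaille regular.
\end{enumerate}
Let $\mathscr E'$ be an irreducible component of the tempered locus of $\operatorname{Spec}E[1/p]$.
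\begin{enumerate}
\item Suppose that $\bV$ is definite and $\lambda$ is nonzero on $\mathscr E'$. Then over $\mathscr E'$ the module $\rH^1_f(F,R)$ vanishes, $X$ is torsion, and
\[2\Char_{\mathscr E'}(D^{\sfH}/\lambda)-\Char_{\mathscr E'}(X)\geq0.\]
\item Suppose that $\bV$ is indefinite and $\kappa$ is nonzero on $\mathscr E'$. Then $\rH^1_f(F,R)$, $\rH^1_f(F,D)^{\sfH}$ and $X$ have generic rank one over $\mathscr E'$, and
\[2\Char_{\mathscr E'}(\rH^1_f(F,D)^{\sfH}/\kappa)-\Char_{\mathscr E'}(X^{\tor})\geq0.\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:G4}
The hypotheses are those of \cite{Liu}, except that our (G4) differs from the printed one in two ways.

First, we normalize its eigenvalue conditions to match the level-raising primes of \cite[Definition 8.1]{Liu}. Producing those primes is the purpose of (G4).

Second, if the residual module $\bar R$ extends to $\Gamma_{F^+}$, we require such primes of both signs. We do not prove the theorem without this clause. The proof in \cite{Liu} needs it too: it rests on Howard's theory, in which every nonzero class of $\rH^1(F,\bar R)$ must be detected by level-raising primes \cite[Hypothesis 2.3.1]{How}, and this fails when only one sign occurs (Remark \ref{re:sign}). The clause is empty if $\bar R\not\simeq\bar R^{\tc}$, and it holds if an element of $\Gamma_{F_{\mathrm{rflx}}}$ acts on $\bar R$ by $-1$. Without the clause, our proof still gives the conclusions at each point $z$ of $\mathscr E'$ of codimension at most one where $R\otimes k(z)$ is not isomorphic to its conjugate.
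\end{remark}

\begin{remark}\label{re:hyp}
Like \cite{Liu}, we assume \cite[Hypothesis 3.2.10]{LTXZZ} for all dominant weights. It is the last assertion of (A2) below, and it makes the theorem conditional when $F^+=\Q$ and $n>2$.
\end{remark}

There are three simplifications.

\emph{The Euler system is followed in one direction only.} In \cite{Liu} and \cite{LTX}, the maps between congruence modules at adjacent levels are proved to be isomorphisms, so that Howard's rigidity theorem applies. This needs the surjectivity of an Abel--Jacobi map from the basic locus, an Ihara type statement that occupies much of \cite{LTX}. We only transport one Hecke-equivariant functional to higher and higher levels, and never need it to remain surjective.

\emph{The argument takes place over the discrete valuation ring $E_z$.} After patching, the bound is a short induction (Proposition \ref{pr:descent}). This replaces the specialization to closed points, the control theorems and the limiting argument of \cite[\S\S12, 14]{Liu}.

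\emph{The first reciprocity law is needed only as a map.} We obtain it by extending a homomorphism into an injective module. So we need neither the arithmetic level-raising isomorphism, nor an $R=T$ theorem for Shimura varieties, nor a semistable model of their product. Taylor--Wiles patching is used once, for a Shimura set of finite level.

No theorem of \cite{Liu} or \cite{LTX} is used. We take the definitions from \cite{Liu}, where the periods follow \cite{LS}. From \cite{LTXZZ} we take the geometry of the special fibers, their intersection numbers and some local representation theory. The induction that alternates the two reciprocity laws is that of \cite{BD}. Patching auxiliary primes along an ultrafilter is due to Sweeting \cite{Swe}, following Scholze \cite{Sch}; her simplification of Howard's theory is the closest predecessor of \S\S\ref{s:patch}--\ref{s:proof}. See \cite{Ang} for a related treatment of Kolyvagin systems. Proposition \ref{pr:free} is a finite-level form of the definite case of the theorem in the appendix of \cite{Liu}. We prove it with a shorter local computation, modeled on \cite[\S2.4.2]{CHT}.

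\section{Some preliminaries}\label{s:pre}

In this section, we recall the objects in Theorem \ref{th:main} and the automorphic results that we use. Conditions (i)--(iv) are in force throughout.

\begin{notation}
Fix a CM extension $F/F^+$ with conjugation $\tc$, and a finite set $\spadesuit^+$ of finite places of $F^+$ containing those above the rational primes ramified in $F$. Fix a prime $p$ not below $\spadesuit^+$, a set $\lozenge^+$ of $p$-adic places of $F^+$, and a common power $q$ of the residue cardinalities of $F$ at $p$. Let $\spadesuit$ and $\lozenge$ be the corresponding sets of places of $F$, and put $S=\spadesuit\cup\{w\mid p\}$. Write $\epsilon$ for the cyclotomic character, $(-)^*$ for the Pontryagin dual, and $\{n,n+1\}=\{n_0,n_1\}$ with $n_\alpha=2r_\alpha+\alpha$.

The dominant weight $\xi=(\xi^n,\xi^{n+1})$ is trivial at $\lozenge^+$ and defines a $\Z_q$-local system $\Z_\xi$. The pair $\gamma=(\gamma_n,\gamma_{n+1})$ consists of homomorphisms $\Gamma_{F^+}\to\mathscr G_N(\mathbb F_q)$ as in \cite{CHT}, with multiplier $\eta_{F/F^+}^N\epsilon^{1-N}$ and unramified outside $S$. Let $\gamma_N^\natural$ be the underlying representation of $\Gamma_F$, and put
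\[\bar\rho_\alpha=(\gamma^\natural_{n_\alpha})^{\tc}(r_\alpha),\qquad\bar R=\bar\rho_0\otimes\bar\rho_1.\]
Then $\bar\rho_\alpha^{\tc}\simeq\bar\rho_\alpha^\vee(1-\alpha)$.

Interlacing means that $\Z_\xi$ has a surjective functional invariant under the diagonal subgroup, called the \emph{distinction}. Condition (iii) implies that at each $w\mid p$ the Hodge--Tate weights of $\rho_0\otimes\rho_1$ in weight $\xi$, together with $0$, lie in an interval of length at most $p-2$. Condition (iv) says that those of $\rho_0$ lie in such an interval.
\end{notation}

\begin{definition}\label{de:adm}
Let $F^+_{\mathrm{rflx}}/F^+$ be the finite Galois extension of \cite[Definition 3.3.2]{LTXZZ}, and $F_{\mathrm{rflx}}=FF^+_{\mathrm{rflx}}$. For $\sigma\in\Gamma_{F^+_{\mathrm{rflx}}}\setminus\Gamma_F$, put $s=\epsilon(\sigma)\bmod p$ and $h_\alpha=\bar\rho_\alpha(\sigma^2)$. We call $\sigma$ \emph{admissible} if
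\begin{itemize}
\item $\prod_{i=1}^{n_0}(1-(-s)^i)\neq0$;
\item $1$ is a simple eigenvalue of each of $h_0$, $h_1$ and $h_0\otimes h_1$;
\item $-s$ is an eigenvalue of neither $h_0$ nor $h_1$.
\end{itemize}
Given an extension of $\bar R\otimes\bar{\mathbb F}_p$ to $\Gamma_{F^+}$, the \emph{sign} of $\sigma$ is its eigenvalue on the line fixed by $\sigma^2$.
\end{definition}

\begin{assumption}\label{as:G}\leavevmode
\begin{enumerate}[label=(G\arabic*)]
\item $\bar R$ is absolutely irreducible.
\item For $N=n,n+1$, the mod $p$ cohomology of every standard indefinite unitary Shimura variety of rank $N$, localized at $\gamma_N$, is concentrated in the middle degree.
\item Either the image of $\gamma_n^\natural\otimes\gamma_{n+1}^\natural$ contains a nontrivial scalar, or $p\geq\max\{2n(n+1)-1,5\}$ and $\gamma_n^\natural\otimes\gamma_{n+1}^\natural$ is not a quotient of $\End(\gamma_n^\natural\otimes\gamma_{n+1}^\natural)$.
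\item Admissible elements exist. If $\bar R\otimes\bar{\mathbb F}_p$ extends to $\Gamma_{F^+}$, both signs occur.
\item Every lifting of $\gamma_n$ or $\gamma_{n+1}$ at a place of $\spadesuit^+$ is minimally ramified.
\item At $w\in\lozenge$, $\gamma_{n_0}^\natural$ is ordinary and crystalline with Fontaine--Laffaille weights $0,\dots,n_0-1$. Thus its graded pieces are $\mu_i\epsilon^{-i}$ with $\mu_i$ unramified.
\item The characters $\mu_i$ in (G7) are distinct.
\end{enumerate}
\end{assumption}

\begin{definition}
A \emph{level-raising prime} is a prime $\fl$ of $F^+$ of degree one, with odd residue characteristic $\ell$ not below $S$, whose Frobenius is admissible. A \emph{datum} consists of
\begin{itemize}
\item a finite set $\fn$ of level-raising primes with distinct residue characteristics;
\item a hermitian space $V_n$ of rank $n$ that is totally positive (\emph{definite}), or has signature $(n-1,1)$ at the fixed real place and is positive at the others (\emph{indefinite}); at a finite place $v\notin\spadesuit^+$ it has a self-dual lattice if and only if $v\notin\fn$;
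\item a neat decomposable level $K=K_n\times K_{n+1}$ away from $\lozenge^+$ for $\sfG=\mathrm U(V_n)\times\mathrm U(V_n\oplus F\cdot1)$; it is special maximal at $\fn$, and at the other places outside $\spadesuit^+$ it is the stabilizer of a self-dual lattice and of its sum with $O_{F_v}\cdot1$;
\item a Borel subgroup $\mathsf B$ of $\sfG$ at $\lozenge^+$ that meets the diagonal subgroup $\sfH=\mathrm U(V_n)$ trivially.
\end{itemize}
The \emph{initial} datum has $\fn=\emptyset$. All other data will agree with it at the finite places outside $\fn$.
\end{definition}

Let $\mathsf T$ be the group of $F^+_{\lozenge^+}$-points of the torus quotient of $\mathsf B$, and $I^0$ its maximal compact subgroup. For a level $k$ at $\lozenge^+$, let $D(k)$ be the $\Z_q$-dual of the space of forms localized at $\gamma$. It is a localization of $\Gamma(\Sh(\sfG,Kk),\Z_\xi^\vee)$ in the definite case, and of $\rH^{2n-1}(\Sh(\sfG,Kk)_{\bar F},\Z_\xi^\vee(n))$ in the indefinite case.

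For an open subgroup $I\subseteq I^0$, let $k_I$ be a deep Iwahori type level with torus part $I$. Let $D_I$ be the ordinary direct summand of $D(k_I)$, and put $D_J=\varprojlim_{I\supseteq J}D_I$. This is the module of \cite[\S4]{Liu}, because the conjugates of $k_I$ under dominant elements are cofinal in the limit taken there. Let $\bT^\fn$ be the tensor product of $\Z_q[[\mathsf T]]$ with the spherical Hecke algebra away from the rational primes below $S\cup\fn$. Let $E_J$ be its image in $\End(D_J)$, and put $\Lambda_J=\Z_q[[I^0/J]]$. If $I$ is a product, then $D_I=D_{0,I}\otimes D_{1,I}$, where the index $\alpha$ refers to the factor of rank $n_\alpha$.

To define the Bessel period, take a level $k=(k\cap\sfH)(k\cap\mathsf B)$ with torus part $I$. Push the distinction forward along $\Sh(\sfH,\sfH\cap Kk)\to\Sh(\sfG,Kk)$, take the Abel--Jacobi class if the datum is indefinite, and transfer to $D_I$. Transfers between such levels take diagonals to diagonals, so we obtain $\lambda\in D_J$ or $\kappa\in\rH^1(F,D_J)$. We use only the following consequence of the construction.
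\begin{itemize}
\item[(B)] At level $I$, the period is the ordinary projection of a finite $\Z$-linear combination of translates of diagonal cycles by elements of $\sfG(F^+_{\lozenge^+})$. The combination is the same for all data.
\end{itemize}

We use two automorphic results. By (G1), every system of Hecke eigenvalues of rank $n_\alpha$ lifting $\gamma_{n_\alpha}$ has a cuspidal base change $\Pi$.
\begin{itemize}
\item[(A1)] \cite{Car1,Car2,Ger} The Galois representation of $\Pi$ is de Rham at $p$, matches $\Pi$ under the local Langlands correspondence at every finite place, and is pure there. If the system is ordinary of rank $N$, then at $w\in\lozenge$ it is upper triangular with diagonal characters $\chi_{N,i}=\psi_{N,i}^{-1}\epsilon^{-i}$ for $0\leq i<N$. Here $\psi_{N,i}$ takes values in the completion of $\mathsf T$; it is the reciprocity map followed by the $i$-th coordinate cocharacter and the norm. We write $\rho_\alpha$ for the twisted conjugate that lifts $\bar\rho_\alpha$, and index the $\chi_{N,i}$ so that they describe $\rho_\alpha(-r_\alpha)$.
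\item[(A2)] \cite{Mok,KMSW} The $\Pi$-part of the cohomology at infinite level is the sum over all members of the product of the local packets of $\Pi$ at the finite places. Each member occurs once in the definite case. In the indefinite case its multiplicity space in $D_\alpha$ is $\rho_\alpha$ (Remark \ref{re:hyp}).
\end{itemize}
An ordinary character of $\mathsf T$ is regular, as its valuations show. Hence
\begin{equation}\label{eq:reg}
\text{it occurs in the Jacquet module of only one irreducible representation, and only once.}
\end{equation}

If $F^+=\Q$, the Shimura varieties need not be proper. In that case the localized cohomology equals the compactly supported one \cite[\S6.1]{LTXZZ}, and it is computed by nearby cycles \cite{LaSt}. We use properness in no other way.

We call a point of $\operatorname{Spec}E_J[1/p]$ \emph{classical} if it lies over a character of $I^0$ of finite order.

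\begin{lemma}\label{le:basic}
The following hold for every datum.
\begin{enumerate}
\item $D_J$ is finite projective over $\Lambda_J$, and $D_J\otimes\Lambda_{J'}=D_{J'}$ for $J\subseteq J'$.
\item $E_J$ is reduced, finite and torsion free over $\Lambda_J$, and its classical points are Zariski dense.
\item There are free $E_J$-modules $\rho_\alpha$ interpolating the representations in (A1), with $\rho_\alpha^{\tc}\simeq\rho_\alpha^\vee(1-\alpha)$. Put $R_J=\rho_0\otimes\rho_1$. If the datum is indefinite, then $D_J=D_J^\flat\otimes_{E_J}R_J$ for a torsion free module $D_J^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open subgroups $I\subseteq I'$, the group $I'/I$ acts freely on the Shimura space of level $k_I$. By (G2), duality and Hochschild--Serre, the localized cohomology of every finite coefficient system coming from the level is concentrated in one degree. So $D(k_I)$ is projective over $\Z_q[I'/I]$, with coinvariants $D(k_{I'})$. Taking ordinary parts and limits gives (1).

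The Hecke action on $D_I[1/p]$ is semisimple by \eqref{eq:reg}, and $E_J$ embeds in $\prod_IE_I$. Together with (1), this gives (2).

Carayol's theorem \cite{Cay} says that a residually absolutely irreducible representation is determined by its trace and is defined over the ring of traces. It gives $\rho_\alpha$ and its duality. The map $E_J[\Gamma_F]\to\End(R_J)$ is onto by (G1), and its kernel kills $D_J$ by (A2). Morita equivalence now gives $D_J^\flat$; compare \cite[\S5]{Sch}.
\end{proof}

From now on $D,E,R$ denote $D_J,E_J,R_J$ for the initial datum. Let $A$ be a finite local quotient of $E$. For any datum, an \emph{$A$-functional} is a $\bT^\fn$-linear map $D_I\to A$ in the definite case, and a $\bT^\fn[\Gamma_F]$-linear map $D_I\to R\otimes A$ in the indefinite case. Here $I$ is an open product subgroup. For $g\in\Gamma_F$ and $b\in\mathbb F_q$, let $(-)^{(b)}$ be the summand on which $g$ has residual eigenvalue $b$.

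\begin{lemma}\label{le:morita}
Suppose that the datum is indefinite and that $b$ is a simple eigenvalue of $g$ on $\bar R$. Every $\bT^\fn$-linear map $D_I^{(b)}\to(R\otimes A)^{(b)}$ extends to an $A$-functional.
\end{lemma}

\begin{proof}
Localize at the maximal ideal of $\bT^\fn$ defined by $A$, and let $B$ be the image of $\bT^\fn$ in $\End(D_I)\times A$. It contains the traces, by Chebotarev. As in the last proof, $B[\Gamma_F]$ acts on both $D_I$ and $R\otimes A$ through one matrix algebra over $B$. The projector onto $(-)^{(b)}$ is an idempotent of rank one in this algebra, so Morita equivalence applies.
\end{proof}

\begin{definition}\label{de:sel}
Let $M$ be $R$, or $D_J$ for an indefinite datum, and put $M_I=M\otimes\Lambda_I$.
\begin{enumerate}
\item Put $L_w(M)=\varprojlim_I\rH^1_f(F_w,M_I)$, with the local conditions of \cite{BK}. These define $\rH^1_f(F,M)$. The annihilators of the $L_w(R)$ define $\rH^1_f(F,R^*(1))$.
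\item For $w\in\lozenge$, put $\chi_{ij}=\chi_{n,i}\chi_{n+1,j}\epsilon^n$. The \emph{tempered locus} is obtained from the normal locus of $\operatorname{Spec}E[1/p]$ by removing the closure of the points of codimension one at which some $\chi_{ij}$ with $i+j=n$ is trivial.
\item An element of $D$ or $\rH^1_f(F,D)$ is \emph{$\sfH$-invariant} if, after inverting $p$, it lifts to an $\sfH(F^+_{\spadesuit^+})$-invariant element of the limit over all levels at $\spadesuit^+$. The superscript $\sfH$ denotes the saturation of the submodule of such elements.
\end{enumerate}
\end{definition}

In \cite{Liu}, the condition in (3) is phrased through the Hecke algebra of $\sfH$; we have stated it in the sense in which it is applied there. The periods are $\sfH$-invariant, as one sees by normalizing them by volumes.

\section{Local Selmer conditions}\label{s:local}

In this section, we describe the local conditions at a point $z$. It is either a generic point of $\operatorname{Spec}E[1/p]$ or a point of codimension one in the tempered locus. Thus $\cO=E_z$ is a field or a discrete valuation ring. Let $\cK$ be its fraction field.

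At a classical point $x$, purity gives $\rH^0(F_w,R_x)=\rH^2(F_w,R_x)=0$ for all finite $w$. It also gives $\rH^1(F_w,R_x)=0$ for $w\nmid p$, and $\rH^1_f=\rH^1_g$ for $w\mid p$. So for $w\nmid p$ the module $L_w(M)=\rH^1(F_w,M)$ is torsion. If moreover $M$ is unramified at $w$, then all its classes are unramified, since $M(-1)$ has no Frobenius invariants.

The isomorphism $R^{\tc}\simeq R^\vee(1)$ gives a Tate pairing between $\rH^1(F_w,R)$ and $\rH^1(F_{w^{\tc}},R)$. It is perfect over $\cK$ \cite[\S5.2]{Nek}.

\begin{proposition}\label{pr:local}
Let $w\in S$. Let $M$ be $R$, or $D$ if the initial datum is indefinite.
\begin{enumerate}
\item $\rH^1(F_w,M)_z/L_w(M)_z$ is torsion free over $\cO$.
\item $L_w(R)\otimes\cK$ and $L_{w^{\tc}}(R)\otimes\cK$ are exact annihilators.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $w\nmid p$ follows from what was just said.

\emph{Suppose that $w\mid p$ and $w\notin\lozenge$.} Call a profinite Galois module \emph{FL} if its finite quotients are subquotients of crystalline lattices with weights in the interval given by (iii). Call a class FL if the extension of $\Z_p$ that it defines is FL. We use the following facts from \cite{FL} and \cite[\S4]{BK}. The property is stable under products and closed subquotients. A lattice is FL exactly when it is crystalline with those weights. The group of FL classes is a right exact functor on FL modules.

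The module $M$ embeds in the product of the lattices $M_I/\text{torsion}$. So $M$ is FL, and $L_w(M)$ is the group of FL classes. If $a\in E$ is not a zero divisor, the extension defined by $c$ embeds in the one defined by $ac$. This proves (1).

The two modules in (2) are orthogonal because they are so at every classical point $x$. By right exactness, $L_w(R)$ spans $\rH^1_f(F_w,R_x)$. Taking $x$ general shows that the two ranks add up to at least $[F_w:\Q_p]\,n(n+1)$, which is the rank of $\rH^1(F_w,R)$. This proves (2).

\emph{Suppose that $w\in\lozenge$.} Let $g_0$ be an element of inertia corresponding to $1+p\in O_{F_w}^\times$. Let $f\in\Z_q[[I^0]]$ be the product of $p$ and the elements
\[\chi_{ij}(g_0)-\chi_{i'j'}(g_0)\quad(i+j\neq i'+j'),\qquad\chi_{ij}(g_0)-1\quad(i+j>n).\]
It vanishes at no character of finite order. Lagrange interpolation for $g_0$ on each $\rho_\alpha$ gives projectors $e_{ij}$ on $M[1/f]$ with $fe_{ij}M\subseteq M$. By (A1) and density, $g\in\Gamma_{F_w}$ acts on the image of $e_{ij}$ by $\chi_{ij}(g)$, modulo the images of the $e_{i'j'}$ with $i'+j'<i+j$. Let $M^+$ be the sum of the images with $i+j<n$, and put $M^-=M[1/f]/M^+$.

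At finite level, $M_I^+$ is potentially ordinary, hence de Rham \cite{PR}, and it involves only positive powers of $\epsilon$. So $\rH^1(F_w,M_I^+)$ maps into $\rH^1_g=\rH^1_f(F_w,M_I[1/p])$. At a classical point the image is all of $\rH^1_f$, because both local conditions are self-dual. We claim that
\begin{equation}\label{eq:gr}
L_w(M)_z=\ker\bigl(\rH^1(F_w,M)_z\to\rH^1(F_w,M^-\otimes\cK)\bigr).
\end{equation}
This gives (1). It also gives (2), since the modules $R^+$ at $w$ and $w^{\tc}$ are exact annihilators.

A class of $L_w(M)$ becomes a coboundary in $M^-$ at every classical point. This is a constructible condition, as $\Gamma_{F_w}$ is topologically finitely generated. So it holds over $\cK$.

Conversely, let $c$ be a cocycle in the kernel. Multiply it by an element of $E\setminus z$ that vanishes on the other components. Then its image in $M^-$ is the coboundary of some $v=\sum_{i+j\geq n}v_{ij}$ with coefficients in the total fraction ring of $E$. Explicitly,
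\begin{equation}\label{eq:v}
(\chi_{ij}(g)-1)v_{ij}=e_{ij}c(g)-\sum_{i'+j'>i+j}e_{ij}\,g\,v_{i'j'},
\end{equation}
and the sum vanishes for $g=g_0$. Taking $g=g_0$ shows that $v_{ij}\in M[1/f]$ for $i+j>n$. If $i+j=n$ and $z$ has codimension one, temperedness provides $g$ with $\chi_{ij}(g)-1\notin z$. Hence $av\in M^-$ for some $a\notin z$; this is obvious if $z$ is generic. Then $ac$ comes from $M^+$, so it lies in $L_w(M)$.
\end{proof}

Let $A$ be a finite local quotient of $E$, and let $w\mid p$. If $w\notin\lozenge$, call $c\in\rH^1(F_w,R\otimes A)$ \emph{good} if it is FL. If $w\in\lozenge$, call it good if $f^3c$ is represented by a cocycle killed by $\prod_{i+j<n}(g_0-\chi_{ij}(g_0))$. By compactness and the last proof,
\begin{equation}\label{eq:good}
\text{a class of $\rH^1(F_w,R)$ that is good for every $A$ lies in $L_w(R)_z$.}
\end{equation}

\begin{proposition}\label{pr:good}
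For every indefinite datum, $\kappa$ lies in $\rH^1_f(F,D_J)$. For every $A$-functional $\varphi$, the class $\varphi(\kappa)$ is good at all $w\mid p$ and unramified outside $S\cup\fn$.
\end{proposition}

\begin{proof}
At finite level, the extension defined by a cycle is a subquotient of the cohomology of the complement of its support. The coefficients are de Rham \cite[Theorem 1.2]{LZ}, and the cohomology of a de Rham local system on a smooth variety is de Rham \cite[Theorem 1.1]{DLLZ}. So $\kappa$ lies in $\rH^1_g=\rH^1_f$ at $p$. It remains to prove goodness at $w\in\lozenge$.

Let $M$ be the module of distributions of the datum for the trivial subgroup of $I^0$, and let $c$ be a cocycle for $\loc_w\kappa\in\rH^1(F_w,M)$. As above, $c$ is generically the coboundary of some $v$ in $M^-$. It suffices to show that $f^3v\in M$. By \eqref{eq:v}, we have $v_{ij}\in f^{-2}M$ for $i+j>n$. Hence, for $i+j=n$ and $\chi=\chi_{ij}$,
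\[(\chi(g)-1)v_{ij}\in f^{-3}M\qquad\text{for all }g.\]
It is therefore enough to find two elements $\chi(g)-1$ that form an $M$-regular sequence.

The character $\chi$ embeds $O_{F_w}^\times$ in $I^0$, as one sees on the factor of even rank. If $F_w\neq\Q_p$, two independent units work, by Lemma \ref{le:basic}(1). If $F_w=\Q_p$, take $g_0$ and a Frobenius element $\phi$. The quotient $M/(\chi(g_0)-1)$ is projective over $\Lambda_{J'}$, where $J'$ is generated by $\chi(g_0)$. Each component of $\Lambda_{J'}$ contains a character of finite order for which, in each rank $N$, the $\psi_{N,i}$ are distinct on inertia. Above this character there is no monodromy, so purity gives $\chi(\phi)\neq1$. Thus the determinant of $\chi(\phi)-1$ on the quotient is not a zero divisor.
\end{proof}

\section{Level-raising auxiliary primes}\label{s:primes}

In this section, we record the local structure at a level-raising prime $\fl$. Superscripts $(b)$ now refer to an arithmetic Frobenius $\phi$ of $F_\fl$.

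The eigenvalues of $\phi$ on $\bar\rho_\alpha$ are stable under $b\mapsto\ell^{2-2\alpha}/b$. By Definition \ref{de:adm}, $1$ and $\ell^2$ are therefore distinct simple eigenvalues on both $\bar\rho_0$ and $\bar R$, and $\ell^{\pm2}$ are not eigenvalues on $\bar\rho_1$. For $b\in\{1,\ell^2\}$ we have $\bar R^{(b)}=\bar\rho_0^{(b)}\otimes\bar\rho_1^{(1)}$. Monodromy multiplies eigenvalues by $\ell^2$, so for every datum $\rho_1^{(1)}$ is an unramified direct summand of $\rho_1$ at $\fl$. By duality, $\phi$ acts trivially on it.

Write the Satake parameter in rank $n_\alpha$ as $a_1^{\pm1},\dots,a_{r_\alpha}^{\pm1}$, together with $1$ if $\alpha=1$. Put $b_i=a_i+a_i^{-1}$ and $\beta=\ell+\ell^{-1}$. The geometry involves four spherical Hecke operators at $\fl$. Up to sign and powers of $\ell$, their Satake transforms are \cite[\S\S B.3, B.4]{LTXZZ}
\[\tC=\prod_i(b_i-\beta),\qquad\tI=\prod_i(b_i+2),\qquad\tU=(\ell^2-1)\sum_j\prod_{i\neq j}(b_i-\beta)\]
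in rank $n_0$, and $\tT=\prod_i(b_i-2)$ in rank $n_1$. After localization at $\gamma$, the operators $\tI,\tU,\tT$ are units, and $\tC$ is a unit times $\det(\rho_0(\phi)-1)$.

We say that $\fl$ is \emph{level-raising for $A$} if $\tC$ maps to zero in $A$. In that case $R\otimes A$ is, at $\fl$, the sum of $A$, $A(1)$ and a module without cohomology. Hence
\[\rH^1(F_\fl,R\otimes A)=Au\oplus At,\]
where $u$ generates the unramified part $\rH^1(F_\fl,A)$ and $t$ generates $\rH^1(F_\fl,A(1))$. Both lines are isotropic, and $\langle u,t\rangle$ and $\langle t,u\rangle$ are units.

We need one local fact \cite[\S C.2]{LTXZZ}.
\begin{itemize}
\item[(A3)] The tempered representations of the non-quasi-split unitary group of even rank at $\fl$ that have a vector fixed by a special maximal subgroup have as base changes exactly the tempered parameters $\mathrm{St}_2\boxplus(\text{unramified})$.
\end{itemize}
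So if $\fl\in\fn$, then $\phi$ acts on $\rho_0^{(1)}$ and $\rho_0^{(\ell^2)}$ by exactly $1$ and $\ell^2$. The only monodromy on $\rho_0$ goes from the first of these lines to the second.

\begin{lemma}\label{le:ord}
Let $\varphi$ be an $A$-functional on an indefinite datum, and let $\fl\in\fn$ be level-raising for $A$. Then $\loc_\fl\varphi(\kappa)\in At$.
\end{lemma}

\begin{proof}
The projection $D_I\to D_I^{(1)}$ is equivariant for the trivial action of $\Gamma_{F_\fl}$ on the target. The group $\rH^1(F_\fl,D_I)$ is finite, while $\rH^1(F_\fl,D_I^{(1)})$ is torsion free. So the projection kills $\loc_\fl\kappa$.
\end{proof}

In the next two sections we omit Tate twists and the localization at $\gamma$. The integral models of \cite{LTXZZ} lie over an auxiliary finite \'etale scheme with a groupoid action, and we write $\rH$ for the invariant cohomology denoted there by $\rH_{\mathfrak T}$. The morphism between the models of ranks $n$ and $n+1$, together with the distinction, defines a map $\Delta$ from cohomology of degree $2r_1$ in rank $n_1$ to cohomology of degree $2r_0$ in rank $n_0$. The coefficients are $\Z_{\xi^{n_1}}$ in the source and $\Z_{\xi^{n_0}}^\vee$ in the target. Up to a finite \'etale change of level, $\Delta$ is a pullback for even $n$ and a Gysin map for odd $n$. By the projection formula, it is contraction with the diagonal cycle.

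\section{First explicit reciprocity law}\label{s:first}

In this section, we pass from a definite datum to an indefinite one.

\begin{proposition}\label{pr:first}
Let $\psi$ be an $A$-functional on a definite datum with set $\fn$. Let $\fl$ be level-raising for $A$, of residue characteristic prime to $\fn$. There are an indefinite datum with set $\fn\cup\{\fl\}$ and an $A$-functional $\varphi$ on it such that
\[\loc_\fl\varphi(\kappa)\in A^\times\cdot\psi(\lambda)\,t.\]
\end{proposition}

The new datum is obtained by changing $V_n$ at $\fl$ and at the fixed real place, and taking the stabilizers of almost self-dual lattices at $\fl$. We mark its modules with a prime.

We recall the geometry from \cite[\S5]{LTXZZ}, at level $k_I$. The new Shimura variety of rank $n_\alpha$ has a strictly semistable model over $\Z_{\ell^2}$, functorial in the level away from $\ell$. Its geometric special fiber $Y_\alpha$ is a union of smooth divisors $Y^\circ_\alpha$ and $Y^\bullet_\alpha$. The first is a $\mathbb P^{n_\alpha-1}$-bundle over the old Shimura set, and their intersection $Y_\alpha^\dagger$ is a Fermat hypersurface of degree $\ell+1$ in each fiber. The morphism from rank $n$ to rank $n+1$ respects these strata.

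Write $Y=Y_0$ and $r=r_0$. Put $M^\circ=D_0(k_I)$, and let $M^\bullet$ be its analogue for the other hyperspecial level at $\fl$. There are Hecke operators $\tT^{\bullet\circ}$ and $\tT^{\circ\bullet}$ between them, with composite $\tI$; so both are isomorphisms. Algebraic cycles in the basic locus give incidence maps \cite[Construction 5.8.3]{LTXZZ}
\[\iota_\circ\colon M^\circ\xrightarrow{\sim}\rH^{2r-2}(Y^\circ),\qquad\iota_\dagger\colon M^\circ\to\rH^{2r-2}(Y^\bullet),\qquad\iota_\bullet\colon M^\bullet\to\rH^{2r-2}(Y^\bullet).\]
If $r=1$, then $\iota_\dagger$ is absent and $\iota_\bullet$ is bijective. With the transposed maps, put
\[\nabla=\tT^{\circ\bullet}\circ\bigl(\tT^{\bullet\circ}\iota_\circ^*+(\ell+1)\iota_\bullet^*\bigr)\colon\rH^{2r}(Y)\to M^\circ.\]
Let $\delta$ be the composite of the restriction and Gysin maps
\[\rH^{2r-2}(Y^\circ)\oplus\rH^{2r-2}(Y^\bullet)\xrightarrow{\ \mathrm{res}\ }\rH^{2r-2}(Y^\dagger)\longrightarrow\rH^{2r}(Y).\]
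We use three computations of intersection numbers.
\begin{enumerate}[label=(F\arabic*)]
\item For $r\geq2$, the intersection matrix of $(\iota_\dagger,\iota_\bullet)$ against a certain divisor class is a matrix of Hecke operators at $\fl$. It is invertible when $\tI$ and $\tU$ are units and $\tC$ is topologically nilpotent \cite[Propositions 5.8.8, B.3.5 and Lemma B.3.6]{LTXZZ}.
\item $\nabla\delta\iota_\circ=0$, $\nabla\delta\iota_\dagger=0$ and $\nabla\delta\iota_\bullet=\pm\tC\,\tT^{\circ\bullet}$ \cite[Lemma 5.9.3]{LTXZZ}.
\item There is a map $\tau\colon D_1(k_I)^\vee\to\rH^{2r_1}(Y_1)$, given by algebraic cycles over $\mathbb F_{\ell^2}$, such that $\nabla\Delta\tau\in D_0(k_I)\otimes D_1(k_I)$ is $(\ell+1)\tI\otimes\tT$ applied to the diagonal of the Shimura set. It is the transpose of the map $\nabla^1$ of \cite[Construction 5.9.4]{LTXZZ}. The identity is the computation of \cite[\S5.11]{LTXZZ}, in the form reached in the proof of Theorem 7.2.8(3) there.
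\end{enumerate}
For $n=1$, the scheme $Y_1$ is the Shimura set, $\tau$ is the identity, and $Y_1$ maps into $Y^\circ\setminus Y^\dagger$. The formula for $\nabla$ then gives (F3) with the factor $\tI$.

These formulas are proved for constant coefficients and arbitrary level away from $\ell$, and they imply the same formulas for our coefficients. Indeed, each is an identity between maps of modules of sections over finite sets. Modulo $p^m$, the local system becomes constant on a cover of deeper level at $p$. All the maps commute with pullback to that cover, a diagonal pulling back to a sum of translated diagonals. Finally, pullback is injective on sections.

\begin{lemma}\label{le:span}
The image of $\nabla\delta$ lies in $\tC M^\circ$.
\end{lemma}

\begin{proof}
For $r=1$ this is (F2). Let $r\geq2$. By (F1), $(\iota_\dagger,\iota_\bullet)$ is split injective. It suffices to show that its cokernel is torsion. A complement of its image then dies in the torsion free module $\rH^{2r-2}(Y^\dagger)$, and (F2) applies.

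We count dimensions in the $\Pi$-parts over $\bar\Q_p$. Let $d$ be the common dimension of $M^\circ$ and $M^\bullet$. Let $e$ be the dimension of the primitive part of $\rH^{2r-2}(Y^\dagger)$, and let $m$ be the rank of monodromy on $D_0'(k_I)$.

The generic fiber has no cohomology in degree $2r-2$. By the nearby cycle sequence, $\rH^{2r-2}(Y)$ is then a quotient of $\rH^{2r-4}(Y^\dagger)\simeq M^\circ$. So the kernel of $\mathrm{res}$ has dimension at most $d$. Monodromy factors through the cokernel of $\mathrm{res}$, which thus has dimension at least $m$. It follows that
\[\dim\rH^{2r-2}(Y^\bullet)\leq d+e-m.\]
We must show that $e\leq d+m$.

The primitive part is the space of definite forms of type $\Omega$ at $\fl$, where $\Omega$ is the Tate--Thompson representation \cite[\S5.6]{LTXZZ}. By \cite[\S C.2]{LTXZZ}, $\Omega$ occurs once in an unramified principal series, hence at most once in a packet. Moreover, a tempered representation that contains $\Omega$, and does not have $-1$ in its Satake parameter, has base change either unramified or as in (A3). Let $c$ be the dimension of the level invariants in the packet of $\Pi$ away from $\fl$. By (A2), $e\leq c$. If $\Pi_\fl$ is unramified, then $d=c$. If $\Pi_\fl$ is ramified and $e>0$, then (A2) and (A3) give $m\geq c$.
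\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:first}]
By (G2), the cohomology in degree $2r$ of the generic fiber over $F_\fl^{\unr}$ is $\rH^1(F_\fl^{\unr},D_0'(k_I))$. Consider the specialization map
\[\mathrm{sp}\colon\rH^{2r}(Y)\to\rH^1(F_\fl^{\unr},D_0'(k_I)).\]
Its kernel is the image of the cohomology with support in $Y$. By purity and Mayer--Vietoris, this is the image of $\delta$, since $Y^\dagger$ has no odd cohomology. The geometric generic fiber has no cohomology in degree $2r$, so $\rH^{2r}(Y)$ is a quotient of $\rH^{2r-2}(Y^\dagger)$. Frobenius acts trivially on the latter \cite[\S5.6]{LTXZZ}. Hence the image of $\mathrm{sp}$ lies in the Frobenius invariants $\rH^1_\sing$.

Pass to ordinary parts and localize at the maximal ideal defined by $A$. We may assume that $D_{0,I}\neq0$, for otherwise $\varphi=0$ works. By Lemma \ref{le:span}, $\nabla$ induces a Hecke-equivariant map
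\begin{equation}\label{eq:nabla}
\rH^1_\sing(F_\fl,D'_{0,I})\supseteq\operatorname{im}(\mathrm{sp})\longrightarrow D_{0,I}/\tC.
\end{equation}

We extend it to all of $\rH^1_\sing$. By Proposition \ref{pr:free}, $D_{0,I}$ is free over a deformation ring $\sfR$, which is Gorenstein and finite flat over $\Z_q$. By purity, $\tC$ is not a zero divisor. So $\sfR/\tC$ is Artinian Gorenstein, and $D_{0,I}/\tC$ is an \emph{injective} $\sfR/\tC$-module.

Over the Hecke algebra of $D'_{0,I}$, monodromy at $\fl$ is given by a single matrix entry $x$, and $\rH^1_\sing(F_\fl,D'_{0,I})=D_{0,I}'^{(\ell^2)}/x$. Modulo $x$, the representation $\rho_0$ is unramified at $\fl$ with eigenvalue $1$, so it is classified by $\sfR/\tC$. Thus $\rH^1_\sing$ is an $\sfR/\tC$-module. Since $\sfR$ is generated by Hecke operators away from $\ell$, the map \eqref{eq:nabla} is $\sfR/\tC$-linear. By injectivity it extends to a map $\tilde\nabla$ on $\rH^1_\sing$.

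The transpose of $\tau$ gives a $\Gamma_{F_\fl}$-invariant map $\tau^*\colon D'_{1,I}\to D_{1,I}$. Contract the Abel--Jacobi class of a diagonal cycle with $\tau(y)$. The singular part of the result is $\mathrm{sp}(\Delta\tau(y))$. So by (F3) and (B), $\tilde\nabla\otimes1$ sends the singular part of $(1\otimes\tau^*)\loc_\fl\kappa$ to $\lambda$ times an invertible Hecke operator at $\fl$.

Finally, Lemma \ref{le:morita} extends the composite
\[D_I'^{(\ell^2)}=D_{0,I}'^{(\ell^2)}\otimes D_{1,I}'^{(1)}\xrightarrow{\tilde\nabla\otimes\tau^*}D_I/\tC\xrightarrow{\ \psi\ }A\simeq(R\otimes A)^{(\ell^2)}\]
to an $A$-functional $\varphi$. The $t$-coordinate of $\loc_\fl\varphi(\kappa)$ is a unit times $\psi(\lambda)$. Its $u$-coordinate vanishes by Lemma \ref{le:ord}.
\end{proof}

\section{Second explicit reciprocity law}\label{s:second}

In this section, we pass from an indefinite datum to a definite one.

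\begin{proposition}\label{pr:second}
Let $\varphi$ be an $A$-functional on an indefinite datum with set $\fn$. Let $\fl$ be level-raising for $A$, of residue characteristic prime to $\fn$. There are a definite datum with set $\fn\cup\{\fl\}$ and an $A$-functional $\psi$ on it such that
\[\loc_\fl\varphi(\kappa)=\psi(\lambda)\,u.\]
\end{proposition}

\begin{proof}
We recall the geometry from \cite[\S\S4.3--4.6]{LTXZZ}. For $N=n,n+1$, the Shimura variety has a smooth special fiber $Z_N$ over $\mathbb F_{\ell^2}$. There is a basic correspondence $S_N\leftarrow B_N\to Z_N$, with $B_N$ smooth and proper of dimension $N-1-\lfloor N/2\rfloor$. Here $S_N$ is the Shimura set of the definite space obtained by changing $V_n$ at $\fl$ and at the fixed real place. Its level $K_N^\star$ at $\fl$ is special maximal, and is hyperspecial for odd $N$. We take these levels for the new datum, and mark its modules with a prime.

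Let $S_{\mathrm{sp}}$ be the Shimura set of $\sfH$ of level $K_n^\star\cap K^\star_{n+1}$, and put $B_{\mathrm{sp}}=B_n\times_{S_n}S_{\mathrm{sp}}$. Then
\begin{itemize}
\item for even $n$, $B_{\mathrm{sp}}=Z_n\times_{Z_{n+1}}B_{n+1}$, which is smooth of the expected dimension;
\item for odd $n$, $S_{\mathrm{sp}}=S_n$ and $B_{\mathrm{sp}}=B_{n+1}\times_{S_{n+1}}S_{\mathrm{sp}}$.
\end{itemize}
Let $\theta_\alpha\colon\rH^0(S_{n_\alpha})\to\rH^{2r_\alpha}(Z_{n_\alpha})$ be the map defined by the basic correspondence. Base change in these Cartesian squares gives $\Delta\theta_1=\theta_0\Delta'$, for any coefficients, where $\Delta'$ is the correspondence defined by $S_{\mathrm{sp}}$. By (G2), $\theta_0$ takes values in $\rH^1_\unr(F_\fl,D_0(k_I))$. With (B), we obtain
\[(1\otimes\theta_1^*)\loc_\fl\kappa=(\theta_0\otimes1)\lambda\quad\text{in }\rH^1_\unr(F_\fl,D_{0,I})\otimes D'_{1,I}.\]

The self-intersection $\theta_1^*\theta_1$ is the unit $\tT$ \cite[\S\S4.4, B.4]{LTXZZ}. So $\theta_1^*\colon D_{1,I}^{(1)}\to D'_{1,I}$ is onto. Both modules are free over $\Z_q$, and they have the same rank by (A2), because the two groups of rank $n_1$ and their levels are isomorphic at all finite places. Hence $\theta_1^*$ is an isomorphism. Since
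\[\rH^1_\unr(F_\fl,D_I)=\rH^1_\unr(F_\fl,D_{0,I})\otimes D_{1,I}^{(1)},\]
we may take for $\psi$ the $u$-coordinate of $\varphi\circ(\theta_0\otimes(\theta_1^*)^{-1})$.
\end{proof}

\section{Patched Selmer groups}\label{s:patch}

In this section, we pass to the limit over $A$. Keep $z$ as in \S\ref{s:local}, and replace $E$ by its local factor containing $z$. Let $\fm$ be its maximal ideal, and put $A_k=E/\fm^k$. Fix a nonprincipal ultrafilter on the positive integers. All limits over $k$ are taken along it.

An \emph{ultraprime} is a sequence $\bl=(\fl_k)$ in which $\fl_k$ is level-raising for $A_k$. We consider finite sets $\bn=(\fn_k)$ of ultraprimes whose residue characteristics are distinct for each $k$. An ultraprime $\bl$ is \emph{new} if $\bn\bl=\bn\cup\{\bl\}$ is again such a set, with $\bl\notin\bn$.

For a finite $E$-module $N$, let $\rH_\bn(N)$ be the ultraproduct of the groups $\rH^1(F_{S\cup\fn_k}/F,R\otimes N)$. Their orders are bounded, so $\rH_\bn(N)$ is finite. Extend $\rH_\bn$ to finitely generated modules by inverse limits, and to $E^*$ by direct limits. This functor is left exact, because $\rH^0(F,\bar R)=0$. Resolving a finite $N$ by copies of $E^*$ and passing to the limit gives
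\[\rH_\bn(N)=\Hom_E(\cY_\bn,N),\qquad\text{where }\cY_\bn=\rH_\bn(E^*)^*.\]
By Nakayama's lemma, $\cY_\bn$ is finitely generated.

Put $\rH_w=\rH^1(F_w,R)$ for $w\in S$, and $\rH_\bl=Eu_\bl\oplus Et_\bl$ for $\bl\in\bn$. Local duality defines maps $\rH_w\to\cY_\bn$, such that $c\in\rH_\bn(N)$ takes the value $\langle h,\loc_{w^{\tc}}c\rangle$ on $h\in\rH_w$. The sum of the local invariants of a global class is zero. Hence
\begin{equation}\label{eq:rec}
\text{the composite }\ \rH_\bn(E)\to\bigoplus_{w\in S\cup\bn}\rH_w\to\cY_\bn\ \text{ is zero.}
\end{equation}
For a new $\bl$ we have $\cY_\bn=\cY_{\bn\bl}/u_\bl$. In particular, $t_\bl$ has an image in $\cY_\bn$.

Let $X(\bn)$ be the quotient of $(\cY_\bn)_z$ by the $L_w(R)$ for $w\in S$ and the $t_\bl$ for $\bl\in\bn$. Let $\Sel(\bn)\subseteq\rH_\bn(E)_z$ consist of the classes that lie in $L_w(R)_z$ at $w\in S$ and in $\cO t_\bl$ at $\bl\in\bn$. By Proposition \ref{pr:local}, these conditions are their own annihilators. Therefore
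\begin{equation}\label{eq:dual}
\Sel(\bn)=\Hom_\cO(X(\bn),\cO).
\end{equation}
Since $R^*(1)=R^{\tc}\otimes E^*$, we have $X(\emptyset)=X_z$ and $\Sel(\emptyset)=\rH^1_f(F,R)_z$.

\begin{lemma}\label{le:H1}
Let $G$ be the image of $\Gamma_F$ under $(\rho_0,\rho_1,\epsilon)$. Then $\rH^1(G,R\otimes N)=0$ for every finite $E$-module $N$.
\end{lemma}

\begin{proof}
It suffices to treat $\bar R$. Let $\bar G$ be the residual image of $G$, and $G_1$ the kernel of $G\to\bar G$.

A class in $\rH^1(\bar G,\bar R)$ is an extension of $\bar\rho_0^\vee$ by $\bar\rho_1$. It has dimension $2n+1\leq p-2$, and the image of $\bar G$ on it has no nontrivial normal $p$-subgroup. Such a module is semisimple \cite[Theorem A]{Gur}. So $\rH^1(\bar G,\bar R)=0$.

Suppose that $\Hom_G(G_1,\bar R)\neq0$, and filter $G_1$ by congruence subgroups. Then a Galois conjugate of $\bar R$ is a constituent of one of the two adjoint representations. For reasons of dimension it occurs in rank $n+1$, and it is the only constituent of its dimension. The adjoint representation is isomorphic to its dual and to its $\tc$-conjugate, so the same holds for $\bar R$. As $\bar R^{\tc}\simeq\bar R^\vee(1)$, we get $\bar R\simeq\bar R(1)$.

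Taking determinants gives $p-1\mid n(n+1)$, which excludes the second case of (G3). An element that acts on $\bar R$ by a scalar acts by scalars on both $\bar\rho_\alpha$. It is thus trivial on the adjoint representations, and so on $\bar R\simeq\bar R(-n)$. This excludes the first case.
\end{proof}

\begin{lemma}\label{le:cheb}
The elements $t_\bl$, for $\bl$ new, generate $(\cY_\bn)_z$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, it suffices to show that every nonzero $c\in\rH_\bn(E/z)$ has nonzero localization at some new $\bl$. By a diagonal argument, $c$ is represented by cocycles $c_k$ with values in $R/(z,\fm^{j(k)})$, where $\lim j(k)=\infty$. For a sequence $g=(g_k)$ in $\Gamma_F$, put $c(g)=\lim c_k(g_k)$. We regard it as an element of the absolutely irreducible representation $V=R\otimes k(z)$.

Let $L'/F$ be the extension with group $G$, and put $L=L'F_{\mathrm{rflx}}$. Both fields are Galois over $F^+$. By Lemma \ref{le:H1}, $c$ is nonzero on some sequence in $\Gamma_{L'}$. Since $V$ has characteristic zero, $c$ is also nonzero on some sequence in $\Gamma_L$. On such sequences $c$ is a $\Gamma_F$-equivariant homomorphism, so its values span $V$.

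Let $\sigma$ be admissible, and replace it by its prime-to-$p$ part. Then the eigenvalues of $\rho_\alpha(\sigma^2)$ over $E$ are Teichm\"uller lifts, so $1$ is one of them. Let $\pi$ be the projection of $V$ onto the line $V/(\sigma^2-1)$. Given a sequence $h$ in $\Gamma_L$, use Chebotarev to choose $\fl_k$ with Frobenius $h_k\sigma$ in a sufficiently large finite extension. This gives a new ultraprime $\bl$, and up to a unit
\[\loc_\bl c=\pi c((h\sigma)^2)=\pi c(h)+\pi c(\sigma h\sigma^{-1})+\pi c(\sigma^2).\]

Suppose that this vanishes for all $\sigma$ and $h$. Taking $h=1$ shows that the last term is zero. So the pairs $(c(h),c(\sigma h\sigma^{-1}))$ span a proper subrepresentation of $V\oplus V^\sigma$ that maps onto both factors. It is the graph of an isomorphism. Hence the rule $g\cdot c(h)=c(ghg^{-1})$ extends $V$ to $\Gamma_{F^+}$, and in this extension every admissible element has sign $-1$. Reducing to characteristic $p$ contradicts (G4).
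\end{proof}

\begin{remark}\label{re:sign}
This is the only use of the sign clause of (G4), and it arises only when $V\simeq V^{\tc}$. Conversely, suppose that $\bar R$ has an extension in which all signs are $-1$. A cocycle $c$ on $\Gamma_{F^+}$ satisfies $c(\sigma^2)=(1+\sigma)c(\sigma)$. So its restriction to $F$ vanishes at every level-raising prime where it is unramified.

If $\bar R$ extends and $g\in\Gamma_{F_{\mathrm{rflx}}}$ acts on it by $-1$, then $\epsilon(g)\equiv1$, and $(g\sigma)^2$ acts on each $\bar\rho_\alpha$ as $\sigma^2$ does. So $g\sigma$ is admissible whenever $\sigma$ is, and has the opposite sign.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

In this section, we carry out the induction. A \emph{definite system} at $\bn$ is a sequence of definite data with sets $\fn_k$, together with $A_k$-functionals $\psi_k$. Its \emph{value} is $\boldsymbol\lambda=\lim\psi_k(\lambda)\in E$. An \emph{indefinite system} is defined in the same way, and its value is $\boldsymbol\kappa=(\varphi_k(\kappa))_k\in\rH_\bn(E)$. It lies in $\Sel(\bn)$ by Proposition \ref{pr:good}, \eqref{eq:good} and Lemma \ref{le:ord}.

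By Propositions \ref{pr:first} and \ref{pr:second}, a system at $\bn$ and a new $\bl$ give a system of the other type at $\bn\bl$. Up to units, the values are related by
\begin{equation}\label{eq:laws}
\loc_\bl\boldsymbol\kappa(\bn\bl)=\boldsymbol\lambda(\bn)\,t_\bl,\qquad\text{respectively}\qquad\loc_\bl\boldsymbol\kappa(\bn)=\boldsymbol\lambda(\bn\bl)\,u_\bl.
\end{equation}
For nonzero $a\in\cO$, put $\ord(a)=\len(\cO/a)$.

\begin{proposition}\label{pr:descent}
Consider a system at $\bn$ whose value is nonzero after localization at $z$.
\begin{enumerate}
\item If it is definite, then $X(\bn)$ is torsion, of length at most $2\ord(\boldsymbol\lambda)$.
\item If it is indefinite, then $X(\bn)$ has rank one, and $\len X(\bn)^\tor\leq2\len(\Sel(\bn)/\boldsymbol\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a new $\bl$, write $u,t$ for $u_\bl,t_\bl$. Let $Z$ be the quotient of $(\cY_{\bn\bl})_z$ by the local conditions at $S\cup\bn$, so that
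\[X(\bn)=Z/u,\qquad X(\bn\bl)=Z/t.\]
By \eqref{eq:rec}, if $c$ lies in $\Sel(\bn)$ or $\Sel(\bn\bl)$, then $\loc_\bl c$ maps to zero in $Z$.

\emph{Step 1: in case (1), $X(\bn)$ is torsion.} By \eqref{eq:laws}, we have $\boldsymbol\lambda t=0$ in $Z$ for every new $\bl$. So $\boldsymbol\lambda$ kills $X(\bn)$, by Lemma \ref{le:cheb}.

\emph{Step 2: reduction of (2) to (1).} By \eqref{eq:dual}, we can write $\boldsymbol\kappa=bc$ with $c\colon X(\bn)\to\cO$ surjective. By Lemma \ref{le:cheb}, choose $\bl$ such that $c(t)$ is a unit. Then $\loc_\bl c$ generates $\cO u$. Hence $u=0$ in $Z$, and
\[X(\bn)\simeq\cO t\oplus X(\bn\bl).\]
By \eqref{eq:laws}, the definite system at $\bn\bl$ has value $b$, up to a unit. By Step 1, $X(\bn\bl)$ is torsion. So $X(\bn)$ has rank one, $X(\bn)^\tor\simeq X(\bn\bl)$, and $\ord(b)=\len(\Sel(\bn)/\boldsymbol\kappa)$. Thus (2) follows from (1) for a module of the same length as $X(\bn)^\tor$.

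\emph{Step 3: the bound in (1).} We use induction on the length of $X(\bn)$, which we may assume positive. Choose $\bl$ with $t\neq0$ in $X(\bn)$, and put $W=Z/(u,t)$. Then $\len W<\len X(\bn)$.

The value of the indefinite system at $\bn\bl$ is nonzero by \eqref{eq:laws}. Write it as $bc$ with $c\colon X(\bn\bl)\to\cO$ surjective, and write $\loc_\bl c=at$. Then $\ord(\boldsymbol\lambda)=\ord(a)+\ord(b)$. Since $at=0$ in $Z$,
\[\len X(\bn)\leq\ord(a)+\len W.\]
The module $X(\bn\bl)$ has rank one, $W=X(\bn\bl)/u$, and $c(u)$ is a unit times $a$. Therefore
\[\len W=\ord(a)+\len X(\bn\bl)^\tor.\]
The last length is less than that of $X(\bn)$. By Step 2 and the induction hypothesis, it is at most $2\ord(b)$. Hence $\len X(\bn)\leq2\ord(a)+2\ord(b)=2\ord(\boldsymbol\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $z$ be the generic point of $\mathscr E'$, or a point of codimension one on it. Put $P=D$ in the definite case and $P=\rH^1_f(F,D)$ in the indefinite case. The modules $D_z$, $D_z^\flat$ and $\rH_\emptyset(E)_z$ are free over $\cO$. In the indefinite case, $P_z$ is saturated in
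\[\rH^1(F_S/F,D)_z=D^\flat_z\otimes\rH_\emptyset(E)_z,\]
by Proposition \ref{pr:local}(1). In both cases, write the period as $b$ times a primitive element of $P_z$.

Choose a coordinate functional on $D_z$, respectively $D_z^\flat$, that takes this element to a unit, respectively to a primitive element of $\rH_\emptyset(E)_z$. After clearing a denominator outside $z$, it comes from an $E$-linear map $D\to E$, respectively from an $E[\Gamma_F]$-linear map $D\to R$. By Lemma \ref{le:basic}(1), its reduction modulo $\fm^k$ defines an $A_k$-functional at a sufficiently deep product level. We obtain a system at $\emptyset$, whose value is $b$ times a unit or a primitive class.

By Proposition \ref{pr:descent} and \eqref{eq:dual}, $X$ and $\rH^1_f(F,R)$ have generic rank zero in case (1) and one in case (2). Moreover,
\begin{equation}\label{eq:final}
\len X_z^\tor\leq2\ord(b).
\end{equation}
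The module $\rH^1_f(F,R)$ lies in $\Hom_E(\cY_\emptyset,E)$, so it is torsion free. In case (1) it therefore vanishes over $\mathscr E'$.

It remains to show that $P^{\sfH}$ has generic rank at most one. Indeed, $P^{\sfH}_z$ is saturated and contains the period, so its quotient by the period then has length $\ord(b)$. With this, \eqref{eq:final} is the required inequality of divisors.

Let $x$ be a classical point. By (A2) and \eqref{eq:reg}, the $x$-eigenspace of forms of infinite level at $\spadesuit^+$ is the sum of the members of one tempered packet of $\sfG(F^+_{\spadesuit^+})$, each taken once. In the indefinite case it is tensored with $R_x^\vee$. The space of $\sfH(F^+_{\spadesuit^+})$-invariant functionals on such a sum has dimension at most one \cite{AGRS,BP}. So the $\sfH$-invariant elements of $P$ specialize at $x$ into a fixed line of $D\otimes k(x)$. In the indefinite case, they specialize into a fixed line of $D^\flat\otimes k(x)$ tensored with $\rH^1(F,R_x)$.

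In the indefinite case we also know that $P\otimes\cK\subseteq(D^\flat\otimes\cK)\otimes s$, where $s$ spans the line $\rH^1_f(F,R)\otimes\cK$. The class $s$ is nonzero at a general $x$. In both cases, two independent $\sfH$-invariant elements would thus give two independent vectors in the fixed line at a general classical point of $\mathscr E'$. This is impossible, and the theorem is proved.
\end{proof}

\section{Appendix: freeness for definite ordinary forms}

In this section, we prove the freeness used in \S\ref{s:first}. Put $N=n_0$. Take a definite datum, and let $M\neq0$ be the localization of $D_{0,I}$ at a maximal ideal of its Hecke algebra. By Lemma \ref{le:basic}(1), $M$ is free over a local factor $\Lambda$ of the group ring of the finite torus quotient. The ring $\Lambda$ is the group ring of a finite abelian $p$-group. Let $\mathfrak a$ be its augmentation ideal.

Let $\sfR$ be the universal ring for deformations of $\gamma_N$ to $\Lambda$-algebras, with the given multiplier, that are unramified outside $S\cup\fn$ and satisfy the following conditions.
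\begin{itemize}
\item At $\spadesuit^+$ there is no condition.
\item At $\fl\in\fn$ they are of type $\mathscr D^{\mathrm{ram}}$ \cite[\S3.5]{LTXZZ1}. That is, $\rho_0$ is the sum of an unramified module and a plane on which $\phi$ has eigenvalues $1$ and $\ell^2$.
\item At the $p$-adic places outside $\lozenge^+$ they are Fontaine--Laffaille.
\item At $w\in\lozenge$, $\rho_0(-r_0)$ has a stable flag whose graded characters agree with the $\chi_{N,i}$ residually and on inertia.
\end{itemize}
By (G7) and (G8), the residual characters in the last condition have ratios different from $1$ and $\epsilon$, and they are distinct on inertia. So the flag is unique, and this is a deformation condition. By (A1) and (A3), $\sfR$ acts on $M$. It is generated over $\Lambda$ by traces of Frobenius elements \cite[\S2.1]{CHT}, hence by the Hecke operators outside any finite set of places.

\begin{proposition}\label{pr:free}
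The ring $\sfR$ is Gorenstein and finite flat over $\Z_q$, and $M$ is free over $\sfR$.
\end{proposition}

\begin{proof}
We may enlarge $q$. We first treat $\sfR/\mathfrak a$ and $M/\mathfrak a$. We claim that all local lifting rings are then formally smooth over $\Z_q$, of relative dimension $N^2$ at $v\nmid p$ and $N^2+[F_v^+:\Q_p]\,d$ at $v\mid p$, where $d=N(N-1)/2$. Outside $\lozenge^+$ this is \cite[\S\S3.2, 3.4, 3.5]{LTXZZ1}, given (iv) and (G5).

At $v\in\lozenge^+$, a lifting consists of a lift of the flag and a lifting with values in the normalizer of the corresponding Borel subgroup. The flag contributes $d$ parameters. The torus part is prescribed on inertia and arbitrary on Frobenius, so it contributes $N$. Let $\mathfrak u$ be the residual Lie algebra of the unipotent radical. Its constituents over $F_w$ differ from $1$ and $\epsilon$, so $\rH^0(F_v^+,\mathfrak u)=\rH^2(F_v^+,\mathfrak u)=0$. The unipotent part is therefore unobstructed, and contributes
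\[\dim\mathrm Z^1(F^+_v,\mathfrak u)=(1+[F_v^+:\Q_p])\,d.\]
The sum is $N^2+[F_v^+:\Q_p]\,d$, as claimed.

The Taylor--Wiles method now applies in its standard form; see \cite{Tho}, and \cite[\S3.6]{LTXZZ1} for nonsplit places. By (ii) and (G6), the image of $\Gamma_{F(\zeta_p)}$ is adequate \cite[Appendix]{Tho}. So there is an integer $b$ and, for each $m$, a set $Q_m$ of $b$ Taylor--Wiles primes that kills the dual Selmer group. These primes split in $F$ and have norm $1$ modulo $p^m$. The multiplier is odd, so the Greenberg--Wiles formula and the dimensions above show that the deformation ring relaxed at $Q_m$ is a quotient of $\Z_q[[x_1,\dots,x_b]]$.

The associated modules of forms are free over the group ring of the diamond operators at $Q_m$, with coinvariants $M/\mathfrak a$. They are cut out by operators at $Q_m$, which commute with the ordinary projector. These are the hypotheses of Diamond's criterion \cite[Theorem 2.1]{Dia}. It shows that $\sfR/\mathfrak a$ is a complete intersection and that $M/\mathfrak a$ is free over it.

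Lift a basis to a surjection $\sfR^e\to M$. Since $M$ is free over $\Lambda$, the kernel vanishes modulo $\mathfrak a$, and hence vanishes. So $M$ is free over $\sfR$, and $\sfR$ is finite free over $\Lambda$. As $\Lambda$ and $\sfR/\mathfrak a$ are Gorenstein, so is $\sfR$.
\end{proof}

\end{document}
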